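\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\uhr}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\zp}{\mathbf{0}'}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Separating Classes with Finitely Many C.E.\ Degrees]
{Separating Classes with Finitely Many Computably Enumerable Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The separating spectrum of two disjoint c.e.\ sets with coinfinite union is the set of c.e.\ degrees of their separators. We prove that every separating spectrum contains $\zp$ or an infinite antichain. This confirms the conjecture of Cholak, Downey, Greenberg and Turetsky that $\{\zp\}$ is the only singleton spectrum, and shows that their examples $\{\mathbf c,\zp\}$ are the only spectra with two elements. We also realize $\{\mathbf a,\mathbf b\}\cup[\mathbf a\vee\mathbf b,\zp]$ for all c.e.\ degrees $\mathbf a$ and $\mathbf b$, and we show that a finite partial order is the order type of a separating spectrum exactly when it has a greatest element.
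\end{abstract}

\maketitle

\section{Introduction}

Every nonempty $\Pi^0_1$ class in Cantor space has a member of c.e.\ degree, so one can ask which sets of c.e.\ degrees arise from the members of one class. Csima, Downey and Ng answered this question.

\begin{theorem}[\cite{CDN}]
A set of c.e.\ degrees is the set of c.e.\ degrees of the members of some $\Pi^0_1$ class if and only if it has the form $\{\deg_T(W_e):e\in S\}$ for a $\Sigma^0_3$ set $S$.
\end{theorem}

In particular, every finite set of c.e.\ degrees arises. We study the same question for classes of separating sets.

\begin{definition}
A \emph{pair} consists of disjoint c.e.\ sets $A,B$ such that $\w\setminus(A\cup B)$ is infinite. The elements of $\w\setminus(A\cup B)$ are its \emph{holes}. A \emph{separator} is a set containing $A$ and disjoint from $B$. The \emph{separating spectrum} $\WW(A,B)$ is the set of c.e.\ degrees that contain a separator.
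\end{definition}

The theorems and the refutable sentences of Peano arithmetic form a pair with spectrum $\{\zp\}$. At the other extreme, Jockusch and Soare \cite{JS} built a pair any two of whose separators are either finite variants or Turing incomparable. Downey, Jockusch and Stob \cite{DJS} related pairs with no separator of degree $\zp$ to array noncomputability.

The closest earlier work is that of Cholak, Downey, Greenberg and Turetsky \cite{CDGT}, who proved the following.

\begin{theorem}[\cite{CDGT}]\label{thm:CDGT}
For each c.e.\ degree $\mathbf c$ there is a pair with spectrum $\{\mathbf c,\zp\}$.
\end{theorem}

They asked whether a singleton other than $\{\zp\}$ can be the spectrum of a pair, and conjectured that it cannot. They proved this for pairs with $A\equiv_{wtt}B$. They also showed that no pair is \emph{super-maximal}: there is always a separator of c.e.\ degree that is a finite variant of neither $A$ nor $\overline B$.

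\subsection{Our Results}
Our main theorem proves the conjecture, and applies to all spectra without infinite antichains. Intervals are taken in the c.e.\ degrees.

\begin{theorem}\label{thm:main}
Every separating spectrum contains $\zp$ or an infinite antichain. More precisely, for every pair $(A,B)$ at least one of the following holds:
\begin{itemize}
\item[(i)] $\WW(A,B)$ contains an infinite antichain below $\deg_T(A\oplus B)$;
\item[(ii)] $\WW(A,B)\supseteq[\mathbf u,\zp]$ for some c.e.\ degree $\mathbf u\le\deg_T(A\oplus B)$.
\end{itemize}
\end{theorem}

The examples above show that neither alternative can be dropped. The theorem gives the converse of Theorem~\ref{thm:CDGT}.

\begin{corollary}
The only singleton separating spectrum is $\{\zp\}$. The two-element separating spectra are exactly the sets $\{\mathbf c,\zp\}$ with $\mathbf c<\zp$ c.e.
\end{corollary}

The proof also strengthens the result on super-maximal pairs: every pair has infinitely many separators of c.e.\ degree, no two of which are finite variants.

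We then turn to existence. Theorem~\ref{thm:CDGT} is the case $\mathbf b=\zp$ of the next result.

\begin{theorem}\label{thm:cone}
For all c.e.\ degrees $\mathbf a$ and $\mathbf b$, the set $\{\mathbf a,\mathbf b\}\cup[\mathbf a\vee\mathbf b,\zp]$ is a separating spectrum.
\end{theorem}

Finally, up to order type, Theorem~\ref{thm:main} is the only restriction on finite spectra.

\begin{theorem}\label{thm:finite}
A finite partial order is isomorphic to a separating spectrum if and only if it has a greatest element. The spectrum can be chosen so that its elements other than $\zp$ have a low join.
\end{theorem}

We do not determine which finite sets of degrees occur. The set $\{\mathbf a,\mathbf b,\zp\}$ is a spectrum whenever $\mathbf a\vee\mathbf b=\zp$, by Theorem~\ref{thm:cone}, but Theorem~\ref{thm:finite} shows that this condition is not necessary.

\begin{question}
For which c.e.\ degrees $\mathbf a,\mathbf b$ is $\{\mathbf a,\mathbf b,\zp\}$ a separating spectrum?
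\end{question}

\section{Cones and Antichains}\label{sec:cones}

A number is \emph{enumerated with value} $1$ when it enters $A$, and \emph{with value} $0$ when it enters $B$. Until then it is \emph{free}. A binary string is \emph{viable} at a stage if it agrees with all values enumerated so far. It is \emph{extendible} if it is always viable, that is, if it is a prefix of a separator. Extendibility can be checked bit by bit: it suffices that each bit lies at a hole or agrees with some separator.

\begin{definition}
A \emph{guide} for a separator $Z$ is a c.e.\ set of strings that contains infinitely many prefixes of $Z$ and no other extendible string.
\end{definition}

\begin{lemma}\label{lem:guide}
A separator with a guide has c.e.\ degree and is computable from $A\oplus B$.
\end{lemma}

\begin{proof}
List a guide for $Z$ as $\sigma_0,\sigma_1,\dots$, and let $V=\{k:\sigma_k\text{ is not extendible}\}$. Then $V$ is c.e.\ and $V\le_TA\oplus B$. Since $k\notin V$ if and only if $\sigma_k\prec Z$, we have $V\equiv_TZ$.
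\end{proof}

Incompleteness enters through Arslanov's criterion \cite{Ar} (see also \cite{DH}): if $U$ has incomplete c.e.\ degree and $f\le_TU$ is a total function, then $\varphi_m(m)\!\downarrow\,=f(m)$ for some $m$. Applying this to finite modifications of $f$ gives infinitely many such $m$.

\begin{lemma}\label{lem:signal}
Let $U$ be a separator of incomplete c.e.\ degree, let $q_0<q_1<\cdots$ be a $U$-computable sequence of holes, and put $X_m=U\mathbin{\triangle}\{q_i:i\ge m\}$. Suppose that a single functional computes $U$ from every $X_m$. Then every $G\ge_TU$ is Turing equivalent to a separator.
\end{lemma}

\begin{proof}
Comparing $X_m$ with $U$ reveals $m$, so there is a functional $\Theta$ with $\Theta^{X_m}(0)=m$ for all $m$. Let $h_m$ be the least $q_i$, $i\ge m$, above the use of this computation, and let $f(m)$ code the string $U\uhr(h_m+1)$. Then $f\le_TU$. Call $m$ \emph{good} if $\varphi_m(m)\!\downarrow\,=f(m)$. The good numbers form an infinite $U$-c.e.\ set.

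We define $X$ in pieces, starting with $r_0=0$. Given $r_n$, use $U$ to find a good $m$ with $q_m\ge r_n$. Let $X$ agree with $X_m$ on $[r_n,h_m)$, let $X(h_m)=G(n)$, and let $r_{n+1}=h_m+1$. The set $X$ differs from $U$ only at holes, so it is a separator, and $X\le_TG$.

To compute $G$ from $X$, suppose that we know the string $U\uhr r_n$. Substitute it for the first $r_n$ bits of $X$. The resulting oracle agrees with $X_m$ below $h_m$, so $\Theta$ returns $m$. Now $\varphi_m(m)$ gives $h_m$ and $U\uhr r_{n+1}$, and we read off $G(n)=X(h_m)$.
\end{proof}

The following dichotomy is proved in \S\ref{sec:tree}.

\begin{proposition}\label{prop:dich}
For every pair, one of the following holds.
\begin{itemize}
\item[(A)] There are separators $Y_0,Y_1,\dots$ with guides such that $Y_j\oplus Y_k\not\le_TY_i$ whenever $i,j,k$ are distinct.
\item[(B)] There are a separator $U$, holes $x_n$, numbers $u_n$ with $x_n<u_n<x_{n+1}$, and \emph{colours} $c_n\in\w$, such that:
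\begin{itemize}
\item[(B1)] there is a c.e.\ set of quadruples $(n,\sigma,x,c)$ whose members with $\sigma$ extendible are exactly the quadruples $(n,U\uhr u_n,x_n,c_n)$;
\item[(B2)] for every $c$, the separator $Z_c=U\mathbin{\triangle}\{x_n:c_n=c\}$ has a guide;
\item[(B3)] with at most one exception, every colour occurs infinitely often.
\end{itemize}
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (A), no three of the $Y_i$ are linearly ordered by $\le_T$. By Ramsey's theorem infinitely many of them are pairwise incomparable, and Lemma~\ref{lem:guide} gives (i).

Assume (B). The strings occurring in (B1) form a guide for $U$. Also, $U$ computes the sequence $(x_n,u_n,c_n)$ by searching for quadruples with $\sigma\prec U$. Hence $Z_c\le_TU$ for all $c$.

If $c\ne d$, then $U\le_TZ_c\oplus Z_d$. To see this, enumerate those strings in the guide for $U$ that agree at each position with $Z_c$ or with $Z_d$. They are extendible, so they are prefixes of $U$. Every prefix of $U$ in the guide passes this test, because $Z_c$ and $Z_d$ differ from $U$ on disjoint sets.

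Consider the colours that occur infinitely often. If none of the corresponding sets $Z_c$ computes $U$, then they are pairwise incomparable, and (i) holds. So suppose that $Z=Z_c\equiv_TU$ for one of them. We show that (ii) holds with $\mathbf u=\deg_T(U)$. This is immediate if $U$ is complete. Otherwise let $q_0<q_1<\cdots$ list $Z\mathbin{\triangle}U$. It remains to check the hypothesis of Lemma~\ref{lem:signal}.

Given a separator $X$ as oracle, enumerate the set $F^X$ of those $x$ that occur in a quadruple $(n,\sigma,x,d)$ of (B1) with $\sigma\prec X$. Such a $\sigma$ is extendible, so $F^X$ consists of holes. Next, enumerate the strings $\zeta$ in the guide for $Z$ that differ from $X$ only at elements of $F^X$. These are extendible, so they are prefixes of $Z$.

Let $X=X_m$. Since $X_m\uhr q_m=U\uhr q_m$ and $u_n<x_{n+1}$ for all $n$, the set $F^X$ contains $q_0,\dots,q_{m-1}$. These are the only places where $X_m$ differs from $Z$, so every prefix of $Z$ in the guide is enumerated. Thus a single functional computes $Z$, and hence $U$, from every $X_m$.
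\end{proof}

In either case the proposition supplies infinitely many separators of c.e.\ degree that pairwise differ infinitely often, as claimed in the introduction.

\section{The Dichotomy}\label{sec:tree}

In this section we prove Proposition~\ref{prop:dich}. Fix a pair, enumerated at most one number per stage.

We approximate sets $Y_0,Y_1,\dots$, which are initially empty and always respect the values enumerated so far. We say that $Y_i$ is \emph{hit at $y$} when $y$ is enumerated with a value different from the current $Y_i(y)$. A number is \emph{large} if it exceeds the stage and all numbers mentioned so far. We obey a permitting rule similar to the one used against super-maximal pairs in \cite{CDGT}:
\begin{itemize}
\item[(L)] $Y_i(x)$ changes only when $x$ is large or $Y_i$ is hit at some $y\le x$.
\end{itemize}
By (L), each $Y_i$ converges to a separator. Moreover, if $\sigma$ is a prefix of $Y_i$ at the end of stage $s$ and $|\sigma|\le s$, then the following are equivalent: $\sigma$ is extendible; $Y_i$ is never again hit below $|\sigma|$; $\sigma$ is a prefix of the final $Y_i$. So these strings form a guide for $Y_i$.

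The requirements are
\[
\Phi_e^{Y_i}\ne Y_j\oplus Y_k\qquad(i,j,k\text{ distinct}).
\]

\smallskip
{\em Strategy:} Write the requirement as $\Phi^U\ne P\oplus Q$. If $P$ and $Q$ disagree at a free number and that number is enumerated, then one of them is hit. We can then make them disagree at the next free number. In this way the disagreement eventually comes to rest on a hole. We wait for $\Phi^U$ to compute it, and then begin a new round. If every round is completed, we obtain the holes $x_n$ of (B).

The delicate condition is (B2). When a number of colour $c$ is enumerated against $U$, the set $Z_c$ is not hit, so it must not change. Instead, $U$ adopts the values of $Z_c$.

\smallskip
{\em The tree:} Order $\w^{<\w}$ by letting $\alpha<\beta$ if $\alpha$ is a proper prefix of $\beta$ or lies to its left. Nodes of length $l$ work for the $l$th requirement, which for the node $\alpha$ we write as $\Phi_\alpha^{U_\alpha}\ne P_\alpha\oplus Q_\alpha$. We call $\alpha\cat n$ the \emph{$n$th round} of $\alpha$. So a nonempty node is both a strategy and a round of its parent.

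A round may have a \emph{mark}, which is a free number. It may also have a \emph{block} $(x,u,c)$, with \emph{point} $x$, \emph{length} $u$ and \emph{colour} $c$. It is \emph{closed} if it has a block, and \emph{open} otherwise. An \emph{$\alpha$-block} is the block of a round of $\alpha$. Let $Z_{\alpha,c}$ be the current $U_\alpha$, flipped at the free points of the $\alpha$-blocks of colour $c$.

Each node also keeps a set of coloured strings, its \emph{snapshots}. To \emph{initialize} $\alpha$ is to delete its snapshots and the marks and blocks of its rounds, and to do the same for all extensions of $\alpha$. This does not affect the mark or block that $\alpha$ itself has as a round. Let $E_0,E_1,\dots$ computably list the two-element subsets of $\w$, each infinitely often.

\smallskip
{\em Construction:} At stage $s$, perform Steps (1)--(3) if a number $y$ is enumerated, and then perform Steps (4) and (5).
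\begin{enumerate}
\item If $y$ has ever been a mark, let $\rho$ be the least round whose mark it has been. Initialize all nodes $\ge\rho$, and delete the marks of all rounds $>\rho$. If $y$ is the present mark of $\rho$, move that mark to the next free number.

\item Correct $Y_i(y)$ for each $Y_i$ that is hit. Such a $Y_i$ is \emph{bound} if $y$ is the point of an $\alpha$-block with $U_\alpha=Y_i$. In that case, flip $Y_i$ at all free points above $y$ of $\alpha$-blocks with the same colour as this block.

Then consider each round $\beta\cat m$ with a mark $x>y$. If one of $P_\beta,Q_\beta$ is hit and not bound, redefine it at $x$ so that $P_\beta(x)\ne Q_\beta(x)$.

\item Consider each $\alpha$ such that $U_\alpha$ is hit and some $\alpha$-block has length greater than $y$. Let $\alpha\cat n$ be the first round with such a block, and \emph{reopen} it by deleting its block. For all $m>n$, delete the mark and block of $\alpha\cat m$ and initialize $\alpha\cat m$.

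\item Starting at the root, pass repeatedly from a node to its first open round, and stop at the first round $\beta\cat m$ that has no mark. The nodes on this finite path are \emph{visited}. Give $\beta\cat m$ a large mark $x$, and set $P_\beta(x)=0$ and $Q_\beta(x)=1$.

\item Consider each other visited round $\alpha\cat n$, with mark $x$. Suppose that for some $u$ with $x<u\le s$, $\Phi_\alpha^{U_\alpha\uhr u}[s]$ converges and agrees with $P_\alpha\oplus Q_\alpha$ on $[0,2x+1]$. Take the least such $u$. Choose $c\in E_n$ such that no viable snapshot of $\alpha$ of colour $c$ is longer than $x$, and give the round the block $(x,u,c)$. Then, for every $d$, add $Z_{\alpha,d}\uhr u$ as a snapshot of $\alpha$ of colour $d$.
\end{enumerate}

\smallskip
{\em Verification:} Rule (L) holds by inspection. The first four claims are proved together by induction on stages. They show in particular that the block in Step (2) is unique and that the colour in Step (5) exists.

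Two facts are immediate from the construction. First, if $\alpha\cat m$ or an extension of it has a mark or a block, then $\alpha\cat n$ is closed for all $n<m$. Second, a round is initialized whenever its mark is moved or deleted. So in Step (4) no round to the right of a visited node has a mark or a block, and neither does any round extending $\beta\cat m$.

\begin{claim}\label{cl:order}
\begin{itemize}
\item[(a)] The current marks are ordered as their rounds are, and the successive marks of any one round increase.
\item[(b)] If the present mark of $\rho$ was assigned with value $r$, then every block with point below $r$ belongs to a round $<\rho$.
\item[(c)] If a closed round lies to the left of $\rho$, then the length of its block is less than the mark of $\rho$ and the point of $\rho$'s block, when these exist.
\item[(d)] Distinct blocks have distinct points.
\end{itemize}
\end{claim}

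\begin{proof}
When $\rho$ receives a mark, the mark is large, $\rho$ is open, and no greater round has a mark or a block. When the mark moves, the marks of all greater rounds are deleted. This gives (a) and (b).

In (c), the round on the left was visited when it received its block. At that time $\rho$ had no mark or block, and the marks assigned to $\rho$ since then were large.

For (d), by (c) it suffices to consider closed rounds $\rho\prec\rho'$. When $\rho'$ received its block, $\rho$ was visited, so the present block of $\rho$ dates from that stage or later. The mark of $\rho$ has not changed since that stage, as $\rho$ has not been initialized. So the points differ by (a).
\end{proof}

\begin{claim}\label{cl:mark}
Suppose that $\rho=\beta\cat m$ has mark $x$ after Step \textup{(3)}, \textup{(4)} or \textup{(5)}. Then either $P_\beta(x)\ne Q_\beta(x)$, or some round $\alpha\cat l\preceq\beta$ with $U_\alpha\in\{P_\beta,Q_\beta\}$ has a block of length at most $x$. In particular, $P_\beta(x)\ne Q_\beta(x)$ whenever $\rho$ is visited.
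\end{claim}

\begin{proof}
Call a block as in the statement an \emph{excuse}. The claim holds when the mark is assigned, and Steps (4) and (5) preserve it. Suppose that $y$ is enumerated while $\rho$ has mark $x$, and that $\rho$ still has a mark after Step (3). An excuse can then be lost only by being reopened, which requires $P_\beta$ or $Q_\beta$ to be hit below $x$. So if $y>x$ there is nothing to prove.

Suppose that $y<x$, and let $r$ be as in Claim~\ref{cl:order}(b). All of $[r,x)$ was enumerated earlier, so $y<r$. If $y$ were the point of a block, it would have been the mark of a round $<\rho$, and Step (1) would delete the mark of $\rho$. Hence no set is bound. If $P_\beta$ or $Q_\beta$ is hit, Step (2) makes them differ at $x$. If neither is hit, nothing relevant changes.

Suppose that $y=x$, so that $\rho$ is the round chosen in Step (1). An existing excuse also serves for the new mark. If there is none, exactly one of $P_\beta,Q_\beta$ is hit, say $P_\beta$. If it is not bound, Step (2) creates a disagreement at the new mark.

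If it is bound, then $x$ is the point of the block of some round $\alpha\cat l'$ with $U_\alpha=P_\beta$, and this block survived Step (1). So $\alpha<\rho$, while $\alpha\cat l'\ge\rho$ by the choice of $\rho$. Also $\alpha\ne\beta$, since $U_\beta$ and $P_\beta$ have different indices. It follows that $\alpha\cat l\preceq\beta$ for some $l<l'$. This round is closed, and its block has length less than $x$ by Claim~\ref{cl:order}(c). It is not reopened, so it provides an excuse.
\end{proof}

\begin{claim}\label{cl:snap}
Fix $\alpha$ and $c$, and consider snapshots of $\alpha$ of colour $c$.
\begin{itemize}
\item[(a)] While $(x,u,c)$ is an $\alpha$-block, no viable snapshot has length strictly between $x$ and $u$.
\item[(b)] After each of Steps \textup{(3)--(5)}, every viable snapshot is a prefix of $Z_{\alpha,c}$.
\item[(c)] If $U_\alpha$ is hit at $y$, and a snapshot longer than $y$ is kept and remains viable, then $y$ was the point of an $\alpha$-block of colour $c$.
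\end{itemize}
\end{claim}

\begin{proof}
Part (a) holds when the block is created, by the choice of colour. The snapshots added while it exists have length at least $u$. Part (c) follows from (b) at the previous stage, because the snapshot disagreed with $U_\alpha$ at $y$.

Step (4) preserves (b) because it acts at a large number, and Step (5) does so by the choice of colour. Suppose that $y$ is enumerated, that $\alpha$ is not initialized, and that the snapshot $\zeta$ remains viable. If $U_\alpha$ is not hit, then $Z_{\alpha,c}$ can change only at $y$, where it takes the enumerated value. So $\zeta$ remains a prefix of it.

Suppose that $U_\alpha$ is hit and $|\zeta|>y$. By (c), $U_\alpha$ is bound by an $\alpha$-block of colour $c$. Step (2) makes $U_\alpha$ agree with the old $Z_{\alpha,c}$ from $y$ on, and Step (3) deletes exactly this $\alpha$-block and the later ones. So $Z_{\alpha,c}$ is unchanged.

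Finally, suppose that $U_\alpha$ is hit and $|\zeta|\le y$. Below $y$, the set $Z_{\alpha,c}$ can change only at the point of a reopened block $(x,u,c)$ with $x<y<u$. By (a), $|\zeta|\le x$.
\end{proof}

\begin{claim}
In Step \textup{(5)}, all viable snapshots of $\alpha$ longer than $x$ have the same colour. So a colour in $E_n$ is available.
\end{claim}

\begin{proof}
Let $\zeta$ be such a snapshot. It was added together with a block of length $|\zeta|>x$. By Claim~\ref{cl:order}(c) that block no longer exists, so $U_\alpha$ has since been hit below $|\zeta|$. Let $y(\zeta)$ be the least number at which $U_\alpha$ has been hit since $\zeta$ was added. By Claim~\ref{cl:snap}(c), at the time of that hit $y(\zeta)$ was the point of the block of some round $\alpha\cat l$, and that block had the colour of $\zeta$.

The earlier $\alpha$-blocks had lengths below $y(\zeta)$, so they still exist. Hence $l\le n$. If $l=n$, then $y(\zeta)$ is an earlier mark of $\alpha\cat n$. If $l<n$, then the present mark of $\alpha\cat n$ was assigned after the hit. In both cases $y(\zeta)<x$.

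Now take two such snapshots $\zeta$ and $\zeta'$, with $y(\zeta')$ enumerated no earlier than $y(\zeta)$. When $y(\zeta')$ was enumerated, $\zeta$ already existed, was longer than $y(\zeta')$, and remained viable. By Claim~\ref{cl:snap}(c), the block with point $y(\zeta')$ had the colour of $\zeta$ as well as that of $\zeta'$.
\end{proof}

Call a node \emph{true} if it is visited infinitely often, while nodes to its left are visited at only finitely many stages. The root is true.

\begin{claim}
A true node $\alpha$ is initialized finitely often, and if it is nonempty it has a final mark.
\end{claim}

\begin{proof}
An assigned mark moves only finitely often, since it cannot pass a hole. Rounds to the left of $\alpha$ receive finitely many marks and blocks in total. By induction on the length of $\alpha$, it follows that only finitely many numbers are ever marks of rounds $<\alpha$.

The mark of $\alpha$ is deleted only when one of these numbers is enumerated or a round to the left of $\alpha$ is reopened. So $\alpha$ has a final mark. Initialization of $\alpha$ has the same causes, together with the enumeration of one of its own finitely many marks.
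\end{proof}

Let $\alpha$ be true, and suppose that some round of $\alpha$ has no permanent block. Let $\rho$ be the first such round. Either $\rho$ is eventually always open, or it is closed infinitely often, each time at a visit. In both cases $\rho$ is true. Let $x$ be its final mark.

The requirement of $\alpha$ is then met. For suppose that $\Phi_\alpha^{U_\alpha}=P_\alpha\oplus Q_\alpha$, and let $u>x$ bound the use on $[0,2x+1]$. At a sufficiently late visit, $\rho$ receives a block of length at most $u$, and no number below $u$ is enumerated afterwards. This block is permanent, a contradiction.

So if every true node has a round without a permanent block, there are true nodes of every length, and (A) holds.

Otherwise, fix a true $\alpha$ whose rounds all have permanent blocks $(x_n,u_n,c_n)$, and drop the subscript $\alpha$. By Claim~\ref{cl:order}(c), $x_n<u_n<x_{n+1}$. The computation that produced the $n$th permanent block is correct for the final $U$. It agreed on $[0,2x_n+1]$ with the version of $P\oplus Q$ current at the time. Letting $n\to\infty$ gives $\Phi^U=P\oplus Q$. By Claim~\ref{cl:mark}, $\Phi^U(2x_n)\ne\Phi^U(2x_n+1)$. So the separators $P$ and $Q$ differ at $x_n$, and $x_n$ is a hole.

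For (B1), enumerate $(n,U\uhr u,x,c)$, using the current $U$, whenever $\alpha\cat n$ receives a block $(x,u,c)$ after the last initialization of $\alpha$. The block is permanent exactly when $U$ is never again hit below $u$, that is, when this string is extendible.

For (B2), take the snapshots of $\alpha$ of colour $c$ added after the last initialization. The sets $Z_{\alpha,c}$ converge to $Z_c$, so every extendible snapshot is a prefix of $Z_c$ by Claim~\ref{cl:snap}(b). The snapshots added with the permanent blocks are the strings $Z_c\uhr u_n$. So we have a guide.

Finally, (B3) holds because $c_n\in E_n$ and each set of two colours equals $E_n$ for infinitely many $n$. This proves Proposition~\ref{prop:dich}.\qed

\section{Two Degrees and a Cone}\label{sec:two}

We prove Theorem~\ref{thm:cone}. The basic strategy, reserving a number at which a separator can be forced to change, is taken from the proof of Theorem~\ref{thm:CDGT} in \cite{CDGT}. Here we run it for $A$ and $B$ at once, and settle the resulting conflicts by counting.

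\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Fix c.e.\ sets $D_1\in\mathbf a$ and $D_0\in\mathbf b$. Partition $\w$ into intervals $I_0<I_1<\cdots$ with $|I_k|=k+2$. Let $(\Phi_e,W_e)$ list all pairs consisting of a functional and a c.e.\ set. For $v\in\{0,1\}$ we meet:
\begin{itemize}
\item[$R_{e,v}$:] If $\Phi_e^{W_e}$ is a separator with value $1-v$ at infinitely many holes, then $D_v\le_TW_e$.
\end{itemize}

\smallskip
{\em Construction:} There is an \emph{agent} for each $t=\langle e,v,m\rangle$, where we assume $t\ge m$. While $m\notin D_v$ and the agent holds nothing, it looks for $2^t$ free numbers $\ge\min I_t$ at which $\Phi_e^{W_e}$ currently converges to $1-v$. It chooses them so that the maximum of the uses is least, and \emph{holds} them until $W_e$ changes below that use.

When $m$ enters $D_v$, the agent retires. If it is holding numbers, it first enumerates with value $v$ one of them that is free and not held by a smaller agent. A retired agent holds nothing.

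\smallskip
{\em Verification:} The required number exists. Larger agents never enumerate a number held by $t$. Each agent $t'<t$ either holds at most $2^{t'}$ numbers or has retired after enumerating at most one, and $\sum_{t'<t}2^{t'}<2^t$.

Only agents $t\le k$ enumerate elements of $I_k$, so every $I_k$ contains a hole. A number $x$ receives value $v$ only when some $m\le x$ enters $D_v$, so $A\le_TD_1$ and $B\le_TD_0$.

Assume the hypothesis of $R_{e,v}$, and let $t=\langle e,v,m\rangle$. Suppose that $m\notin D_v$. Fix $2^t$ suitable holes, and let $u$ bound the uses of their true computations. Every sufficiently late choice by the agent has use at most $u$ and is $W_e$-correct. So the agent eventually makes a $W_e$-correct choice. Conversely, if it makes a $W_e$-correct choice, then $m$ never enters $D_v$, since otherwise $\Phi_e^{W_e}$ would not be a separator. Thus $\overline{D_v}$ is c.e.\ in $W_e$, and $R_{e,v}$ is met.

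Applying the requirements to $A$ and $\overline B$ gives $A\in\mathbf a$ and $B\in\mathbf b$. A separator of c.e.\ degree that is a finite variant of neither $A$ nor $\overline B$ takes each value at infinitely many holes, so it computes $D_0\oplus D_1$.

Finally, we code by intervals as in \cite{CDGT}. Given $G\ge_TA\oplus B$, let $X$ agree on $I_k$ with $\overline B$ if $k\in G$, and with $A$ otherwise. Then $X$ is a separator and $X\le_TG$. To compute $G(k)$ from $X$, wait until $X$ agrees on $I_k$ with $A_s$ or with $\overline{B_s}$. Exactly one of these happens, because $I_k$ contains a hole.
\end{proof}

\section{Finite Spectra}

By Theorem~\ref{thm:main}, a finite spectrum has greatest element $\zp$. For the other direction of Theorem~\ref{thm:finite}, remove the greatest element from the given order. If at most one element remains, use $\{\zp\}$ or $\{\mathbf 0,\zp\}$. Otherwise apply the next theorem. The resulting spectrum is finite, so it contains $\zp$, and it has the required order type.

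\begin{theorem}
Let $\sqsubseteq$ be a partial order on $\{0,\dots,N-1\}$, where $N\ge2$. There is a pair with separators $Z_0,\dots,Z_{N-1}$ of c.e.\ degree such that:
\begin{itemize}
\item $Z_p\le_TZ_q$ if and only if $p\sqsubseteq q$;
\item $\bigoplus_pZ_p$ is low; and
\item every separator of incomplete c.e.\ degree is a finite variant of some $Z_p$.
\end{itemize}
\end{theorem}

\begin{proof}
We use agents as in \S\ref{sec:two}, together with the device of enumerating along a chosen string, familiar from \cite{MP,JS} and also used in \cite{CDGT}.

Initially $Z_p=\{x:x\equiv p\pmod N\}$. When a number is enumerated, every $Z_p$ takes the enumerated value there. A \emph{cell} is an interval $[kN,(k+1)N)$. It is \emph{intact} while all its elements are free. On an intact cell the $Z_p$ will have their initial values, so no two of them agree on the whole cell. A free number $x$ is \emph{armed} if all the $Z_p$ have the same value $z(x)$ at $x$.

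We put the following requirements in one priority list.
\begin{itemize}
\item[$L_e$:] If $\Phi_e^{\bigoplus_pZ_p}(e)$ converges at infinitely many stages, then it converges.
\item[$F_{e,p,q}$:] $\Phi_e^{Z_q}\ne Z_p$, for $p\not\sqsubseteq q$.
\item[$M_{W,\Phi,\Psi}$:] If $X=\Phi^W$, $W=\Psi^X$, and $X$ is a finite variant of no $Z_p$, then there are infinitely many $x$ at which $X$ differs from every $Z_p$.
\end{itemize}
Here $W$ ranges over c.e.\ sets, and each $M_{W,\Phi,\Psi}$ is listed infinitely often.

A requirement works above its \emph{threshold} $r$, which is a multiple of $N$. Its \emph{weight} is $2^r+1$. When it acts, it cancels the thresholds of all weaker requirements, which then start afresh. A new threshold $r$ is chosen so that it is immediately preceded by a \emph{buffer} of cells of large numbers. The number of cells in the buffer must exceed the total weight of the stronger requirements. The cell $[r,r+N)$ then counts as mentioned.

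\smallskip
{\em Strategy for $L_e$:} Act once, when the computation converges.

\smallskip
{\em Strategy for $F_{e,p,q}$:} Wait for $\Phi_e^{Z_q}(r+p)\!\downarrow\,=1$. Then enumerate $r+p'$ with value $0$ for every $p'\sqsupseteq p$. This changes exactly the sets $Z_{p'}$ with $p'\sqsupseteq p$.

\smallskip
{\em Strategy for $M_{W,\Phi,\Psi}$:} The following notions refer to the current stage.
\begin{itemize}
\item A string $\sigma$ is \emph{bad} if $\Psi^\sigma(y)\!\downarrow\,=0$ for some $y\in W$.
\item It is a \emph{mixture} if at each position in $[r,|\sigma|)$ it agrees with some $Z_p$.
\item If $C_0<C_1<\cdots$ are the intact cells in $[r,\infty)$, the \emph{windows} are $[r,\max C_1]$ and the intervals $[\min C_j,\max C_{j+1}]$ for $j\ge1$.
\item A \emph{break} of $\sigma$ is a window below $|\sigma|$ on which $\sigma$ coincides with no $Z_p$.
\item To \emph{collapse along $\sigma$ from $a$} is to enumerate every free $y\in[a,|\sigma|)$ with value $\sigma(y)$.
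\end{itemize}
Consecutive windows share an intact cell. So on a run of consecutive windows that are not breaks, $\sigma$ coincides with a single $Z_p$.

If the requirement has position $i$ in the list (counting from $0$), it repeats the following loop.
\begin{enumerate}
\item Do the following for $k=1,\dots,i+2$ in turn. Wait for a mixture $\sigma_k$ that is not bad and whose length is a multiple of $N$, a break $J$ of $\sigma_k$, and a number $x_k<|\sigma_k|$, such that:
\begin{itemize}
\item $J$ lies entirely above another break of $\sigma_k$, and above the lengths of all strings previously chosen by this requirement;
\item $x_k$ lies in an intact cell above $J$; and
\item for some $w$, currently $\Psi^{\sigma_k}\uhr w=W\uhr w$ and $\Phi^{W\uhr w}(x_k)=\sigma_k(x_k)$.
\end{itemize}
Then \emph{arm} $x_k$: collapse along $\sigma_k$ from $\min J$, except that $x_k$ is left free and every $Z_p(x_k)$ is set to $1-\sigma_k(x_k)$. Wait for $\sigma_k$ to become bad.
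\item Choose $k$ such that $x_k$ is free and not held by any of the agents described below. \emph{Restore} $\sigma_k$: collapse along it from the left end of its first break.
\end{enumerate}

\smallskip
{\em Agents:} There is an agent for each $t=\langle e,m\rangle$. While $m\notin K$ and it holds nothing, it looks for an armed number $x$ with $\Phi_e^{W_e}(x)\!\downarrow\,=1-z(x)$ that was not armed by a requirement in a position below $t$. It chooses one with least use and holds it until $W_e$ changes below that use. When $m$ enters $K$, it enumerates the number it holds, if there is one and it is still free, with value $z(x)$. It then retires. Agents change no $Z_p$ and destroy no intact cell.

\smallskip
{\em Construction:} At stage $s$, attend to the strongest requirement that lacks a threshold or is ready to act, with all searches bounded by $s$. Then run the first $s$ agents.

\smallskip
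{\em Verification:} Between the arming of $x_k$ and the end of that loop, only agents enumerate numbers below $|\sigma_k|$. Only the $i+1$ agents $t\le i$ can hold or enumerate any of $x_1,\dots,x_{i+2}$, and each accounts for at most one of them. So the choice in Step (2) is possible. At that time $\sigma_k$ still has a break below $J$, and it is still a mixture except at $x_k$.

It follows that an armed number keeps its value $z(x)$, and can be enumerated only with that value, unless it is the $x_k$ chosen in Step (2). In that case no agent holds it.

Every collapse starts at the left end of a break, and so every $Z_p$ is hit within that break. In particular, whenever $Z_p$ changes, its least change is a hit. As in \S\ref{sec:tree}, $Z_p$ converges to a separator, the prefixes of its approximations form a guide, and a correct prefix never changes again. By Lemma~\ref{lem:guide}, $Z_p$ has c.e.\ degree.

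Say that a restoration of $\sigma$ has \emph{kind} $(\sigma\uhr r,q)$ if, immediately afterwards, $Z_q$ agrees with $\sigma$ on $[r,|\sigma|)$. Every restoration has at least one kind, because it starts at the first break.

\begin{claim}\label{cl:kind}
Suppose that a requirement restores $\sigma$ from $a$, and later restores $\sigma'$ with the same threshold. Suppose that both restorations have kind $(\tau,q)$. Then $Z_q$ changes below $a$ after the first restoration and no later than the second.
\end{claim}

\begin{proof}
Suppose not. The first restoration enumerates all of $[a,|\sigma|)$, so $Z_q$ agrees with $\sigma$ on $[r,|\sigma|)$ both before and after the second. The second restoration changes $Z_q$ somewhere in $[r,|\sigma'|)$. Hence $|\sigma'|>|\sigma|$, and so $\sigma\prec\sigma'$. But $\sigma$ was already bad when $\sigma'$ was chosen, and $\sigma'$ was not.
\end{proof}

\begin{claim}
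Every requirement acts finitely often.
\end{claim}

\begin{proof}
By induction the requirement has a final threshold. Only an $M$-requirement could act infinitely often after receiving it. It would then make restorations from positions $a_0,a_1,\dots$, and infinitely many $j$ would satisfy $a_j\le a_{j'}$ for all $j'>j$. After the $j$th restoration, for such a $j$, no $Z_p$ changes below $a_j$. Indeed, later armings and the actions of weaker requirements take place above the restored string. Two of these restorations have the same kind, contradicting Claim~\ref{cl:kind}.
\end{proof}

The buffer of each final threshold remains intact forever, so there are infinitely many holes. The $L$- and $F$-requirements are met as usual.

\begin{claim}
If $p\sqsubseteq q$, then $Z_p\le_TZ_q$.
\end{claim}

\begin{proof}
Given $b$, use $Z_q$ to find a stage $s$ and a multiple $u$ of $N$, with $b<u\le s$, such that at the end of stage $s$:
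\begin{itemize}
\item $Z_q\uhr u$ is correct; and
\item the number of intact cells in $[b,u)$ exceeds the total weight of the requirements with thresholds below $u$.
\end{itemize}
The final threshold of any sufficiently weak requirement will serve as $u$. We show that $Z_p\uhr b$ does not change after stage $s$. Note that $Z_q\uhr u$ never changes again, and that thresholds assigned later exceed $u$.

Consider a later collapse from some $a<u$. Its break contains a change of $Z_q$, so the second intact cell of the break lies in $[u,\infty)$. Hence the collapse destroys at most one intact cell below $u$, and it leaves no intact cell in $[a,u)$.

Fix an $M$-requirement with threshold $r<u$. While it keeps this threshold, it makes at most one further arming that starts below $u$, since the string of such an arming is longer than $u$. Now suppose that it restores $\sigma$ from $a$ and thereby destroys an intact cell $C$ below $u$. Then $\sigma$ agrees with $Z_q$ on $C$. Either $a=r$, or $\sigma$ coincides with a single $Z_{q'}$ on $[r,\max C]$, and then $q'=q$. In both cases the restoration has kind $(\sigma\uhr r,q)$. By Claim~\ref{cl:kind}, there are at most $2^r$ such restorations.

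An $F$-requirement destroys at most one cell with a given threshold. So no requirement destroys more intact cells below $u$ than its weight, and some cell in $[b,u)$ remains intact forever. Therefore no later collapse starts below $b$.

Finally, a later action of an $F$-requirement below $u$ changes the $Z_{p'}$ for an upward closed set of indices $p'$. It does not change $Z_q$, so it does not change $Z_p$.
\end{proof}

\begin{claim}
Each $M_{W,\Phi,\Psi}$ is met.
\end{claim}

\begin{proof}
Suppose that $X$ satisfies the hypothesis but differs from every $Z_p$ at only finitely many places. Take a copy of the requirement whose final threshold is above all these places. This copy eventually waits forever in Step (1).

Suppose that it waits for $\sigma_k$ to become bad. Then every $Z_p$ has final value $1-\sigma_k(x_k)$ at $x_k$, and hence so does $X$. Since $X=\Phi^W$, some $y<w$ enters $W$ after the arming. As $\Psi^{\sigma_k}(y)=0$, the string $\sigma_k$ becomes bad, a contradiction.

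Suppose instead that it waits for a new string. With respect to the final windows and the final $Z_p$, the set $X$ has infinitely many breaks, since otherwise it would be a finite variant of some $Z_p$. No prefix of $X$ is ever bad. So a sufficiently long prefix of $X$ satisfies the conditions of Step (1) at all large stages, again a contradiction.
\end{proof}

Now let $X$ be a separator of c.e.\ degree that is a finite variant of no $Z_p$. Write $X=\Phi_e^{W_e}$ with $W_e\equiv_TX$. By the last claim, there are infinitely many permanently armed holes $x$ with $X(x)\ne z(x)$. Each requirement arms only finitely many numbers. So, as in \S\ref{sec:two}, if $m\notin K$ then agent $\langle e,m\rangle$ eventually makes a $W_e$-correct choice.

Conversely, suppose that the agent makes a $W_e$-correct choice $x$. If $m$ later entered $K$, then $x$ would be enumerated with value $z(x)\ne X(x)$, which is impossible. Thus $\overline K$ is c.e.\ in $W_e$, and $X$ is complete.
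\end{proof}

\end{document}
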